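\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title[Arthur parameters under Aubert involution]{A short proof of Ban's theorem on Arthur parameters under Aubert involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\Small
\noindent ABSTRACT.
Ban computed the Aubert involution of the base points attached to a family of nontempered $A$-parameters of odd orthogonal groups, and decided when it exchanges the two copies of $SL(2,\mathbb{C})$. We give a short proof of all cases of her theorem, including the Langlands data. The main point is that a shuffle of two increasing sequences cannot contain the pattern $x,x,x-1$.
}

\bigskip

\section{Introduction}

The subject of this paper is a family of nontempered representations of the split odd orthogonal groups over a $p$-adic field $F$. For general linear groups, the Zelevinsky involution exchanges the two $SL(2,\mathbb{C})$ factors of an $A$-parameter. Ban \cite{Ban} tested the analogous statement for the Aubert involution on the following family.

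Let $\rho$ be an irreducible self-dual supercuspidal representation of $GL(n,F)$, with $L$-parameter $\phi$. Let $\sigma$ be an irreducible generic supercuspidal representation of $SO(2\ell+1,F)$, with $L$-parameter $\phi_\sigma$. The pair $(\rho,\sigma)$ has a point of reducibility $\alpha\in\{0,\frac12,1\}$. Write $S_k$ for the irreducible algebraic representation of $SL(2,\mathbb{C})$ of dimension $k$. For $k\geq 1$, let $\pi$ be the base point attached to
\begin{equation}\label{psi}
 \psi=\phi\otimes S_k\otimes S_2\oplus\phi_\sigma ,
\end{equation}
and let $\hat\pi$ be its Aubert involution. We put $a=k/2$ throughout. We call the parity \emph{good} if $a-\alpha\in\mathbb{Z}$, and \emph{bad} otherwise.

Ban's theorem says the following. In bad parity, the $A$-parameter of $\hat\pi$ is
\begin{equation}\label{bad}
 \hat\psi=\phi\otimes S_1\otimes S_{k+1}\oplus\phi\otimes S_1\otimes S_{k-1}\oplus\phi_\sigma ,
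\end{equation}
where $S_0=0$. In good parity with $\alpha\neq1$, it is the symmetric parameter
\begin{equation}\label{good}
 \hat\psi=\phi\otimes S_2\otimes S_k\oplus\phi_\sigma .
\end{equation}
In good parity with $\alpha=1$, the $L$-parameter of $\hat\pi$ is given by (\ref{one}) below, and for $k\geq4$ it comes from no $A$-parameter. These statements and the corresponding Langlands data make up Theorems 4.1, 5.1, 6.1 and Corollaries 4.4, 6.2 of \cite{Ban}. We prove all of them (Theorems \ref{Th1} and \ref{Th2}).

In good parity, the proof in \cite{Ban} is an induction on $k$, carried out for each $\alpha$, and the inductive step requires four multiplicity computations in Jacquet modules. In bad parity it uses an irreducibility theorem for segments of arbitrary length, genericity, and earlier work on involutions of generic representations.

There are other routes to the result. The representation $\hat\pi$ is a constituent of a degenerate principal series, and these series were decomposed by Jantzen \cite{Jan1}. Kim, Liu and Mati\'c \cite{KLM} simplified and extended his work. They start from known composition series of generalized principal series and find the involutions of the constituents inductively, case by case. Apart from \cite{Ban}, theirs is the work closest to ours. Atobe and M\'inguez \cite{AM} and Lanard and M\'inguez \cite{LM} give algorithms for the involution of any irreducible representation; see also \cite{At} for ladder representations. The algorithms rest on explicit formulas for derivatives, whose proofs use Arthur's classification.

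Our proof finds $\hat\pi$ directly, without comparing it with the involution of a smaller base point. We embed $\hat\pi$ in a representation induced from blocks $\nu^{1-j}\rho\times\nu^{-j}\rho$, where $\nu=|\det|$ and $j=a,a-1,\dots$. Each block can be replaced by one of its two constituents, the essentially square integrable one $\delta_j$ or the other one $\zeta_j$. A factor $\delta_{j+1}$ followed by $\zeta_j$ would produce the exponents $-j,-j,-j-1$ in the Jacquet module of $\hat\pi$. This is impossible, because the exponents there are shuffles of two increasing sequences. So the factors read
\[
 \zeta,\dots,\zeta,\delta,\dots,\delta .
\]
In bad parity the last factor cannot be a $\delta$, and in good parity the first cannot be a $\zeta$. Hence all the factors are of one kind, and the Langlands data can be read off. Besides the general formalism and the supercuspidal reducibility, we import only the irreducibility of one representation induced from a segment of length two.

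Several ingredients are borrowed. The device of inverting the last exponent and moving it to the left is in \cite{Ban} and \cite{KLM}. Using an irreducible product for a general linear group to force a term in a Jacquet module is part of Tadi\'c's method \cite{Tad2}. Lemma \ref{first} is known, since it can be read from \cite{MT}, and we include a short proof. Our contribution is Lemma \ref{main} and its use in place of the induction.

The paper is arranged as follows. Section 2 fixes notation and lists the results we quote. Section 3 contains three lemmas on Jacquet modules. Sections 4 and 5 treat bad and good parity.

\section{Preliminaries}

The field $F$ is nonarchimedean, local and of characteristic zero. Representations are smooth and of finite length. Parabolic induction, written $\times$ and $\rtimes$, and the Jacquet functors $r_{M,G}$ are normalized. The sign $\leq$ refers to the Grothendieck group.

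\subsection{Parabolic induction and segments}
Let $\delta[c,d]$ be the unique irreducible subrepresentation of $\nu^d\rho\times\nu^{d-1}\rho\times\cdots\times\nu^c\rho$. It is omitted when $d=c-1$. We use the following facts from \cite{Zel}. We have $\delta[c,d]\hookrightarrow\nu^d\rho\times\delta[c,d-1]$. If $|x-y|\neq1$, then $\nu^x\rho\times\nu^y\rho\cong\nu^y\rho\times\nu^x\rho$. With $\delta_j=\delta[-j,1-j]$, there is an exact sequence
\begin{equation}\label{block}
 0\to\delta_j\to\nu^{1-j}\rho\times\nu^{-j}\rho\to\zeta_j\to0,
 \qquad \zeta_j\hookrightarrow\nu^{-j}\rho\times\nu^{1-j}\rho .
\end{equation}
Finally, nested segments are not linked, so
\begin{equation}\label{nest}
 \delta_{j+1}\times\nu^{-j}\rho\cong\nu^{-j}\rho\times\delta_{j+1}
 \hookrightarrow\nu^{-j}\rho\times\nu^{-j}\rho\times\nu^{-j-1}\rho .
\end{equation}

\subsection{Reducibility}
Put $\Pi[c,d]=\delta[c,d]\rtimes\sigma$. The representations $\Pi[c,d]$ and $\Pi[-d,-c]$ are induced from associate data, so they have the same composition factors.

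By \cite{Sh}, there is $\alpha\in\{0,\frac12,1\}$ such that, for real $x$, the representation $\nu^x\rho\rtimes\sigma$ is reducible exactly when $x=\pm\alpha$. Thus
\begin{equation}\label{flip}
 \nu^x\rho\rtimes\sigma\cong\nu^{-x}\rho\rtimes\sigma\qquad(x\neq\pm\alpha).
\end{equation}
The representation $\nu^\alpha\rho\rtimes\sigma$ has two composition factors, and they are inequivalent. If $\alpha>0$, they are a square integrable subrepresentation $\delta(\nu^\alpha\rho;\sigma)$ with Jacquet module $\nu^\alpha\rho\otimes\sigma$, and a quotient with Jacquet module $\nu^{-\alpha}\rho\otimes\sigma$.

If $\alpha=\frac12$, then $\Pi[0,1]$ is irreducible. This is a special case of \cite[Theorem 9.1]{Tad2}, and also of \cite[Theorem 1.2]{LT}. Hence
\begin{equation}\label{two}
 \delta_1\rtimes\sigma\cong\Pi[0,1]\hookrightarrow\nu\rho\times\rho\rtimes\sigma\qquad(\alpha=\half).
\end{equation}

\subsection{Langlands classification and $L$-parameters}\label{par}
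Let $T$ be irreducible and tempered, and let $c_1+d_1\leq\dots\leq c_r+d_r<0$. The standard module $\delta[c_1,d_1]\times\cdots\times\delta[c_r,d_r]\rtimes T$ has a unique irreducible subrepresentation, denoted $L_s(\delta[c_1,d_1],\dots,\delta[c_r,d_r],T)$.

Parameters are assigned as in \cite{Ban}, following Jiang and Soudry \cite{JS}. The $L$-parameter of this subrepresentation is the sum of the parameter of $T$ and of
\[
 \bigl(|\cdot|^{(c_i+d_i)/2}\phi\oplus|\cdot|^{-(c_i+d_i)/2}\phi\bigr)\otimes S_{d_i-c_i+1},
 \qquad i=1,\dots,r.
\]
Besides $\sigma$, we shall meet the following tempered representations.
\[
\begin{array}{c|l|l}
 \alpha & T & L\text{-parameter of }T\\ \hline
 1/2 & \rho\rtimes\sigma & \phi\otimes S_1\oplus\phi\otimes S_1\oplus\phi_\sigma\\
 1/2 & \delta(\nu^{1/2}\rho;\sigma) & \phi\otimes S_2\oplus\phi_\sigma\\
 1 & \text{a summand of }\rho\rtimes\delta(\nu\rho;\sigma) & \phi\otimes S_3\oplus\phi\otimes S_1\oplus\phi_\sigma
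\end{array}
\]

\subsection{Arthur parameters and base points}
An $A$-parameter $\psi'$ is a sum of terms $\phi'\otimes S_p\otimes S_q$, where $\phi'$ is a bounded irreducible representation of the Weil group. The associated $L$-parameter $\phi_{\psi'}$ is obtained by the substitution
\begin{equation}\label{AL}
 \phi'\otimes S_p\otimes S_q\ \longmapsto\ \bigoplus_{j=-(q-1)/2}^{(q-1)/2}|\cdot|^j\phi'\otimes S_p .
\end{equation}
As in \cite{Ban}, a representation has $A$-parameter $\psi'$ if its $L$-parameter is $\phi_{\psi'}$. Only $\phi_{\psi'}$ enters the statements, so we do not require $\psi'$ itself to be symplectic. The base point of $\psi'$ is the representation with $L$-parameter $\phi_{\psi'}$ whose tempered part $T$ is generic. For the parameter (\ref{psi}) it is
\[
 \pi=L_s(\delta[-a,a-1],\sigma)\hookrightarrow\Pi[-a,a-1].
\]
By the Langlands classification, $\pi$ is also the unique irreducible quotient of $\Pi[1-a,a]$, and it occurs there with multiplicity one.

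\section{Jacquet modules}

For a sequence $w=(x_1,\dots,x_r)$ of real numbers, called letters, put
\[
 I(w)=\nu^{x_1}\rho\times\cdots\times\nu^{x_r}\rho\rtimes\sigma .
\]
Every representation of an orthogonal group below is a subquotient of some $I(w)$. We say that $w$ is a \emph{word} of $V$ if $\nu^{x_1}\rho\otimes\cdots\otimes\nu^{x_r}\rho\otimes\sigma\leq r_{M,G}(V)$ for the appropriate $M$. Three standard facts take the following form.

\begin{enumerate}
\item[(W1)] If $V$ is irreducible, then $w$ is a word of $V$ if and only if $V\hookrightarrow I(w)$. This is Frobenius reciprocity, since an irreducible supercuspidal subquotient of $r_{M,G}(V)$ is also a quotient \cite[\S2]{BZ}.

\item[(W2)] If $V$ is irreducible, so is $\hat V$, and $w$ is a word of $V$ if and only if $-w$ is a word of $\hat V$. See \cite{Aub}, in particular Th\'eor\`eme 1.7.

\item[(W3)] The words of $\delta[c,d]\rtimes Y$, with multiplicities, are obtained as follows. Cut $(d,d-1,\dots,c)$ into an initial and a final piece, either of which may be empty. Reverse the final piece and change its signs. Then shuffle the two pieces and a word of $Y$. This is the geometric lemma, in the form of \cite{Tad1}.
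\end{enumerate}

\begin{lemma}\label{pattern}
Let $w$ be a word of $\hat\pi$.
\begin{enumerate}
\item[(i)] The word $w$ has no three consecutive letters $x,x,x-1$.
\item[(ii)] If the letter $1$ occurs in $w$, then the letter $0$ occurs earlier.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (W3) to $\Pi[-a,a-1]$, and then (W2). It follows that $w$ is a shuffle of two sequences, possibly empty, which increase in steps of $1$ and begin at $1-a$ and $-a$. Among any three letters, two belong to the same sequence. This gives (i). Neither sequence begins at $1$, which gives (ii).
\end{proof}

In good parity put $b=\alpha$. In bad parity let $b\in\{0,\frac12\}$ be congruent to $a$ modulo $\mathbb{Z}$. In both cases $a-b$ is a nonnegative integer, and none of $b+1,\dots,a$ is equal to $\alpha$. For $j\in\frac12\mathbb{Z}$, $j\geq0$, let $u_j=(1-j,2-j,\dots,j)$, a sequence of $2j$ letters. Thus
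\[
 I(u_0)=\sigma,\qquad I(u_{1/2})=\nu^{1/2}\rho\rtimes\sigma,\qquad I(u_1)=\rho\times\nu\rho\rtimes\sigma .
\]
Empty products are omitted in what follows.

\begin{lemma}\label{main}
\begin{enumerate}
\item[(i)] The pairs $(1-j,-j)$ for $j=a,a-1,\dots,b+1$, followed by $u_b$, form a word $w_b$ of $\hat\pi$.
\item[(ii)] There is $t\in\{b,b+1,\dots,a\}$ such that
\begin{equation}\label{emb}
 \hat\pi\hookrightarrow\zeta_a\times\cdots\times\zeta_{t+1}\times\delta_t\times\cdots\times\delta_{b+1}\rtimes I(u_b).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\pi\hookrightarrow I(a-1,\dots,-a)$, so $\hat\pi\hookrightarrow I(u_a)$ by (W1) and (W2). Let $j\in\{b+1,\dots,a\}$. By (\ref{flip}), we may replace the last letter $j$ in $I(u_j)$ by $-j$. We may then move $-j$ to the left past $j-1,\dots,2-j$, since these letters differ from it by at least $2$. Hence
\begin{equation}\label{fold}
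 I(u_j)\cong\nu^{1-j}\rho\times\nu^{-j}\rho\rtimes I(u_{j-1}).
\end{equation}
Taking $j=a,\dots,b+1$ in turn gives $I(u_a)\cong I(w_b)$.

(ii) An irreducible subrepresentation of an extension embeds in one of its two terms. So (\ref{block}) and the exactness of induction give
\[
 \hat\pi\hookrightarrow X_a\times\cdots\times X_{b+1}\rtimes I(u_b),\qquad X_j\in\{\delta_j,\zeta_j\}.
\]
By (\ref{block}) and (\ref{nest}),
\[
 \delta_{j+1}\times\zeta_j\hookrightarrow\nu^{-j}\rho\times\nu^{-j}\rho\times\nu^{-j-1}\rho\times\nu^{1-j}\rho .
\]
If $X_{j+1}=\delta_{j+1}$ and $X_j=\zeta_j$, then by (W1) a word of $\hat\pi$ contains $-j,-j,-j-1$. Lemma \ref{pattern}(i) excludes this.
\end{proof}

For the last lemma we need the first step of the Jacquet module. Write the Jacquet module of $V$ for the maximal Levi subgroup with general linear factor $GL(n,F)$ as $\sum_x\nu^x\rho\otimes J_xV$ in the Grothendieck group. Then $J_xV\neq0$ exactly when a word of $V$ begins with $x$. By \cite{Tad1},
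\begin{equation}\label{J}
\begin{aligned}
 J_x(\delta[c,d]\rtimes Y)=\delta[c,d]\rtimes J_xY
 &+\mathbf{1}_{x=d}\ \delta[c,d-1]\rtimes Y\\
 &+\mathbf{1}_{x=-c}\ \delta[c+1,d]\rtimes Y ,
\end{aligned}
\end{equation}
where $\mathbf{1}$ denotes the indicator of a condition. If $V$ is irreducible and $J_xV\neq0$, then
\begin{equation}\label{Y}
 V\hookrightarrow\nu^x\rho\rtimes Y\quad\text{for some irreducible }Y\leq J_xV .
\end{equation}
Indeed, (W1) embeds $V$ in some $\nu^x\rho\rtimes I(w)$, hence in $\nu^x\rho\rtimes Y$ for a composition factor $Y$ of $I(w)$. Frobenius reciprocity gives $Y\leq J_xV$.

The second half of the next proof is the usual argument with highest derivatives (cf.\ \cite[Lemma 3.1.3]{Jan2} and \cite[\S3]{AM}). It reproves a special case of \cite[Theorem 1.1]{LT}.

\begin{lemma}\label{first}
In good parity, no word of $\hat\pi$ begins with $-a$.
\end{lemma}

\begin{proof}
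Suppose one does, so that $J_a\pi\neq0$. Put $\Theta=\Pi[1-a,a-1]$. By (\ref{J}),
\[
 J_a\Pi[-a,a-1]=J_a\Pi[1-a,a]=J_a(\nu^a\rho\rtimes\Theta)=\Theta .
\]
As $\Theta$ is unitary, it is semisimple, so (\ref{Y}) gives $\pi\hookrightarrow\nu^a\rho\rtimes\Theta$. This representation contains $\Pi[1-a,a]$, and $J_a$ kills the quotient. Therefore $\pi\hookrightarrow\Pi[1-a,a]$. But $\pi$ is the unique irreducible quotient of $\Pi[1-a,a]$ and occurs in it once. So $\Pi[1-a,a]$ is irreducible, and so is $\Pi[-a,a-1]$.

Call a representation isotypic if all its composition factors are isomorphic. Suppose $\Pi[c,d]$ is isotypic, with factor $V$, where $c<d$ and $c+d<0$. We claim that $\Pi[c,d-1]$ and $\Pi[c+1,d]$ are isotypic. By (\ref{J}), they are equal to $J_x\Pi[c,d]$ for $x=d$ and $x=-c$ respectively, and each is killed by the same $J_x$. So the representation $Y$ in (\ref{Y}) has $J_xY=0$. Hence $J_xV\leq J_x(\nu^x\rho\rtimes Y)\leq2Y$, which proves the claim.

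In good parity $-\alpha$ is one of $-a,1-a,\dots,a-1$. The claim lets us shorten $[-a,a-1]$ to $[-a,-\alpha]$, and then to $[-\alpha,-\alpha]$. Thus $\nu^{-\alpha}\rho\rtimes\sigma$ is isotypic. This is a contradiction, since it has two inequivalent factors.
\end{proof}

\section{Arthur parameters and Aubert involution: Bad parity}

Here either $k$ is odd and $\alpha\in\{0,1\}$, or $k$ is even and $\alpha=\frac12$.

\begin{theorem}\label{Th1}
Let $\pi$ be the base point attached to (\ref{psi}), and suppose $a-\alpha\notin\mathbb{Z}$. If $k$ is odd, then
\[
 \hat\pi=L_s(\nu^{-a}\rho,\nu^{1-a}\rho,\nu^{1-a}\rho,\dots,\nu^{-1/2}\rho,\nu^{-1/2}\rho,\sigma).
\]
If $k$ is even, then
\[
 \hat\pi=L_s(\nu^{-a}\rho,\nu^{1-a}\rho,\nu^{1-a}\rho,\dots,\nu^{-1}\rho,\nu^{-1}\rho,\rho\rtimes\sigma).
\]
Here the exponent $-a$ occurs once, and each negative number among $1-a,2-a,\dots$ occurs twice. In both cases $\hat\pi$ has the $A$-parameter (\ref{bad}). If $k=1$, then $\hat\pi=\pi$.
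\end{theorem}

\begin{proof}
Suppose $t>b$ in (\ref{emb}), so that the product ends in $\delta_{b+1}\rtimes I(u_b)$. If $b=\frac12$, then (\ref{flip}) and (\ref{nest}) give
\[
 \delta_{3/2}\rtimes I(\half)\cong\delta_{3/2}\rtimes I(-\half)\hookrightarrow I(-\half,-\half,-\tfrac32),
\]
contrary to Lemma \ref{pattern}(i). If $b=0$, then $\alpha=\frac12$, and $\delta_1\rtimes\sigma\hookrightarrow I(1,0)$ by (\ref{two}). So $\hat\pi$ has a word consisting of negative letters followed by $1,0$, contrary to Lemma \ref{pattern}(ii).

Hence $t=b$. By (\ref{block}), and (\ref{flip}) if $k$ is odd, $\hat\pi$ embeds in
\[
 I(-a,1-a,1-a,\dots,-\half,-\half)\quad\text{or}\quad I(-a,1-a,1-a,\dots,-1,-1,0),
\]
according as $k$ is odd or even. For $k=1,2$ these are $I(-\frac12)$ and $I(-1,0)$. They are the standard modules in the statement. For $k=1$ we obtain the Langlands data of $\pi$ itself.

By \S\ref{par}, the $L$-parameter of $\hat\pi$ is
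\[
 \bigoplus_{j=-a}^{a}|\cdot|^j\phi\otimes S_1\ \oplus\bigoplus_{j=1-a}^{a-1}|\cdot|^j\phi\otimes S_1\ \oplus\ \phi_\sigma .
\]
By (\ref{AL}), this is the $L$-parameter associated to (\ref{bad}).
\end{proof}

\section{Arthur parameters and Aubert involution: Good parity}

Here either $k$ is even and $\alpha\in\{0,1\}$, or $k$ is odd and $\alpha=\frac12$.

\begin{theorem}\label{Th2}
Let $\pi$ be the base point attached to (\ref{psi}), and suppose $a-\alpha\in\mathbb{Z}$. Then
\[
 \hat\pi=L_s(\delta_a,\delta_{a-1},\dots,\delta_{\alpha+1},\tau).
\]
Here $\tau=\sigma$ if $\alpha=0$, and $\tau=\delta(\nu^{1/2}\rho;\sigma)$ if $\alpha=\frac12$. If $\alpha=1$, then $\tau$ is the unique irreducible summand of $\rho\rtimes\delta(\nu\rho;\sigma)$ with $r_{M,G}(\tau)=\rho\otimes\nu\rho\otimes\sigma$. Consequently:
\begin{enumerate}
\item[(i)] If $\alpha=0$ or $\frac12$, then $\hat\pi$ has the $A$-parameter (\ref{good}).
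\item[(ii)] If $\alpha=1$, then the $L$-parameter of $\hat\pi$ is
\begin{equation}\label{one}
 \bigoplus_{j=3/2}^{a-1/2}\bigl(|\cdot|^j\phi\oplus|\cdot|^{-j}\phi\bigr)\otimes S_2
 \ \oplus\ \phi\otimes S_3\oplus\phi\otimes S_1\oplus\phi_\sigma .
\end{equation}
For $k\geq4$ it is not associated to any $A$-parameter.
\end{enumerate}
\end{theorem}

\begin{proof}
If $t<a$ in (\ref{emb}), the first factor is $\zeta_a$, and a word of $\hat\pi$ begins with $-a$. So Lemma \ref{first} gives $t=a$, that is,
\[
 \hat\pi\hookrightarrow D\rtimes I(u_\alpha),\qquad D=\delta_a\times\cdots\times\delta_{\alpha+1}.
\]
For $\alpha=0$ this is the required standard module.

Let $\alpha>0$. Let $T\subset I(u_\alpha)$ be $\delta(\nu^{1/2}\rho;\sigma)$ if $\alpha=\frac12$, and $\rho\rtimes\delta(\nu\rho;\sigma)$ if $\alpha=1$. The words of $I(u_\alpha)/T$ have no positive letters. In (W3), a factor $\delta_j$ contributes either no positive letter or, among others, the letter $j$. So the largest letter in any word of $D\rtimes(I(u_\alpha)/T)$ is at most $0$ or at least $\alpha+1$. But the word $w_\alpha$ of $\hat\pi$ in Lemma \ref{main}(i) has largest letter $\alpha$. Therefore
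\[
 \hat\pi\hookrightarrow D\rtimes T .
\]
For $\alpha=\frac12$ this is the required standard module.

For $\alpha=1$, the representation $T$ is a direct sum of irreducible tempered representations, and $\hat\pi\hookrightarrow D\rtimes\tau$ for one of them. By (W3), the words of $T$ are $(0,1)$ and $(1,0)$, each twice. By (W1) and Lemma \ref{pattern}(ii), $(1,0)$ is not a word of $\tau$. In particular $\tau\neq T$. Every irreducible summand of $T$ lies in $I(0,1)$, and so has the word $(0,1)$. Hence there are exactly two summands, and each has this word once. Thus $r_{M,G}(\tau)=\rho\otimes\nu\rho\otimes\sigma$, while the other summand also has the word $(1,0)$. This determines the Langlands data in all cases.

By \S\ref{par}, the $L$-parameter of $\hat\pi$ is the sum of the parameter of $\tau$ and of
\[
 \bigoplus_{j=\alpha+1/2}^{a-1/2}\bigl(|\cdot|^j\phi\oplus|\cdot|^{-j}\phi\bigr)\otimes S_2 .
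\]
For $\alpha=0$ or $\frac12$, the total is $\bigoplus_{j=-(k-1)/2}^{(k-1)/2}|\cdot|^j\phi\otimes S_2\oplus\phi_\sigma$, and (\ref{AL}) gives (i). For $\alpha=1$ it is (\ref{one}). If $k\geq4$, then (\ref{one}) contains $|\cdot|^{3/2}\phi\otimes S_2$ but not $|\cdot|^{1/2}\phi\otimes S_2$. By (\ref{AL}), this cannot happen for a parameter of the form $\phi_{\psi'}$.
\end{proof}

\noindent
{\bf Remark 5.1.} The proof locates both failures of symmetry. In bad parity every block contributes $\zeta_j$ in place of $\delta_j$, so no factor $S_2$ appears. In good parity with $\alpha=1$, the rearrangement (\ref{fold}) stops at $j=2$, because (\ref{flip}) fails at $x=1$. The block $\delta_1$ is never formed, and this accounts for the missing term $j=\frac12$ in (\ref{one}).

\end{document}
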